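\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ \ }
\newcommand{\qed}{\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Subsequences of frames by maximizing a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vershynin proved that an $n$-dimensional frame has more than $(1-\e)n$
elements which are equivalent to an orthogonal system, with a constant
independent of $n$. We give a short proof from elementary linear algebra.
The required subset is any maximizer of an explicit product of determinants.
\end{abstract}

\section{Introduction}

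A frame may be very redundant, and it is natural to ask how large a part of
it behaves like an orthogonal system. P.~Casazza \cite{C} found such a part of
size $(1-\e)n$ in an $n$-dimensional frame, with a constant depending on the
norms of the elements. R.~Vershynin \cite{V1} removed this dependence, and
later extended the result from the dimension to the stable rank \cite{V2}.
The proof in \cite{V1} alternates between two substantial theorems, those of
A.~Lunin and of J.~Bourgain and L.~Tzafriri, and then joins the resulting
blocks together.

The barrier method of J.~Batson, D.~Spielman and N.~Srivastava \cite{B-S-S}
led to an elementary proof of restricted invertibility \cite{S-S}, which is a
lower estimate only. P.~Youssef \cite{Y} obtained both estimates by this
method, with an equivalence constant of order $\e^{-2}$. His is the simplest
earlier proof of Vershynin's theorem known to us, and the work closest to
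ours. It builds a weighted sum of rank one operators term by term, moves two
barriers, controls two potentials through the Sherman--Morrison formula, and
finally estimates the weights in order to remove them. Another elementary
selection procedure \cite{C-D} loses a logarithmic factor in the size of the
subset.

In this note the subset is chosen all at once. We maximize
$$
K^{|\s|}\,\det\frac{G_\s-aI}{1-a}\;\det\frac{I-aG_\s}{1-a}
$$
over the sets $\s$ whose normalized Gram matrix $G_\s$ has its spectrum in
$(a,1/a)$. Comparison with the sets having one element less bounds a trace.
Comparison with the sets having one element more then shows that $\s$ is
large. No induction and no selection theorem is needed, and the constants are
slightly better than in \cite{Y}. This is done in Section~\ref{secfinite}.
For completeness, Section~\ref{secinfinite} treats the easier infinite
dimensional theorem of \cite{V1}. The counterexample on bases with brackets
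in \cite{V1} is a separate result and is not discussed.

The ingredients have precedents. Testing a maximal determinant against
changes of one vector is classical in optimal design \cite{F}. A.~Naor and
P.~Youssef \cite{N-Y} use a set of maximal volume as a first step towards
restricted invertibility, followed by a second selection based on the
Sauer--Shelah lemma. Summing a quadratic form of a resolvent over the frame
is an idea of \cite{B-S-S}, \cite{S-S}. A product of two determinants which
confines the spectrum, factored by Schur complements as below, is used by
E.~Akbas and S.~Sra \cite[Section 2]{A-S} for Gaussian small ball estimates.
What seems to be new is that shifting the Gram matrix and inserting the
factor $K^{|\s|}$ lets one extremal choice prove the whole theorem.

We now fix the terminology. The Hilbert space $H$ is separable, real or
complex, and its inner product is linear in the first variable. A finite or
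infinite sequence $(x_j)$ is a {\em frame} with bounds $0<A\le B$ if
$$
A\|x\|^2\le\sum_j|\ip{x}{x_j}|^2\le B\|x\|^2\qquad(x\in H).
$$
Its {\em constant} is $c=(B/A)^{1/2}$, and it is {\em tight} if $A=B=1$.
Zero elements are always discarded, and we write $u_j=x_j/\|x_j\|$. Two
sequences are {\em $C$-equivalent} if one is mapped termwise to the other by
an isomorphism $T$ of their closed spans with $\|T\|\|T^{-1}\|\le C$.

Two standard facts will be used. First, the operator
$Sx=\sum_j\ip{x}{x_j}x_j$ satisfies $AI\le S\le BI$, so $(x_j)$ is
$c$-equivalent to the tight frame $(S^{-1/2}x_j)$. Second, summing the lower
frame inequality over an orthonormal basis gives
\begin{equation}\label{mass}
\sum_j\|x_j\|^2\ge A\dim H .
\end{equation}

\section{Frames in finite dimensions}\label{secfinite}

Our goal is the following explicit form of \cite[Theorem 5]{V1}.

\begin{theorem}\label{main}
Let $(x_j)$ be a frame with constant $c$ in an $n$-dimensional space, and let
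$0<\e<1$. Then there is a set $\s$ with $|\s|>(1-\e)n$ such that
$(x_j)_{j\in\s}$ is $4c\,\e^{-2}$-equivalent to an orthogonal basis of its
span.
\end{theorem}

We derive it from a statement which needs only the upper frame bound.

\begin{proposition}\label{select}
Let $(x_j)_{j\in J}$ be a nonempty finite system of nonzero vectors with
$\sum_j|\ip{x}{x_j}|^2\le\|x\|^2$ for all $x$, and put $r=\sum_j\|x_j\|^2$.
For every $0<\delta<1$ there is a set $\s\subset J$ with
$$
|\s|\ge\frac{(1-\delta)^2}{1+\delta^4}\,r
$$
such that, for all scalars $(t_j)$,
\begin{equation}\label{riesz}
\delta^2\sum_{j\in\s}|t_j|^2\le\Big\|\sum_{j\in\s}t_ju_j\Big\|^2
\le\delta^{-2}\sum_{j\in\s}|t_j|^2 .
\end{equation}
\end{proposition}

The only tool is the Schur complement formula. The empty matrix counts as
positive definite, with determinant $1$.

\begin{lemma}\label{schur}
Let $M$ be positive definite and
$M'=\begin{pmatrix}M&v\\ v^*&1\end{pmatrix}$. Then
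$$
\det M'=(1-v^*M^{-1}v)\det M\le\det M,
$$
and $M'$ is positive definite if $v^*M^{-1}v<1$.
\end{lemma}

\pf{Proof}
We have $M'=R^*\begin{pmatrix}M&0\\0&1-v^*M^{-1}v\end{pmatrix}R$ with
$R=\begin{pmatrix}I&M^{-1}v\\0&1\end{pmatrix}$.
\qed

\pf{Proof of Proposition \ref{select}}
Put $a=\delta^2$ and $K=1+1/\delta$.

\medskip
{\bf I. The extremal set.}\ \
For $\s\subset J$ let $G_\s=(\ip{u_j}{u_i})_{i,j\in\s}$ be the Gram matrix,
and set
$$
L_\s=\frac{G_\s-aI}{1-a},\qquad U_\s=\frac{I-aG_\s}{1-a}.
$$
Both matrices have ones on the diagonal. Call $\s$ {\em admissible} if both
are positive definite. Admissible sets satisfy (\ref{riesz}), their subsets
are admissible, and so is the empty set. Choose an admissible $\s$ which
maximizes
$$
F(\s)=K^{|\s|}\det L_\s\,\det U_\s .
$$
Write $G,L,U$ for its matrices and $k=|\s|$. It remains to bound $k$ from
below.

\medskip
{\bf II. Removing a vector.}\ \
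For $i\in\s$, Cramer's rule and Lemma \ref{schur} give
$$
p_i:=(L^{-1})_{ii}=\frac{\det L_{\s\setminus\{i\}}}{\det L}\ge1,\qquad
q_i:=(U^{-1})_{ii}=\frac{\det U_{\s\setminus\{i\}}}{\det U}\ge1 .
$$
The inequality $F(\s\setminus\{i\})\le F(\s)$ says that $p_iq_i\le K$. Hence
$p_i+q_i\le1+p_iq_i\le 1+K$, and
\begin{equation}\label{remove}
\tr(L^{-1}+U^{-1})\le(1+K)k .
\end{equation}

{\bf III. Adding a vector.}\ \
For $j\in J$ consider the column $g_j=(\ip{u_j}{u_i})_{i\in\s}$ and the
nonnegative numbers
$$
\alpha_j=\frac{g_j^*L^{-1}g_j}{(1-a)^2},\qquad
\beta_j=\frac{a^2\,g_j^*U^{-1}g_j}{(1-a)^2}.
$$
We claim that
\begin{equation}\label{add}
\alpha_j+\beta_j\ge1-1/K\qquad\text{for every }j\in J .
\end{equation}
We may assume $\alpha_j,\beta_j<1$. Appending $u_j$ to the list
$(u_i)_{i\in\s}$ borders $L$ by $g_j/(1-a)$ and $U$ by $-ag_j/(1-a)$. By
Lemma \ref{schur} both bordered matrices are positive definite. In
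particular the longer list is linearly independent, so $j\notin\s$, and
$\s\cup\{j\}$ is admissible. The claim follows from
$$
1\ge\frac{F(\s\cup\{j\})}{F(\s)}=K(1-\alpha_j)(1-\beta_j)
\ge K(1-\alpha_j-\beta_j).
$$

{\bf IV. Summing over the system.}\ \
The hypothesis, applied to $x=\sum_{i\in\s}t_iu_i$, reads
$\sum_j\|x_j\|^2|g_j^*t|^2\le t^*Gt$. Thus $\sum_j\|x_j\|^2g_jg_j^*\le G$.
Multiply (\ref{add}) by $\|x_j\|^2$ and sum over $J$. Since $L^{-1}$ and
$U^{-1}$ are positive definite, we obtain
$$
(1-1/K)\,r\le\frac{\tr(GL^{-1}+a^2GU^{-1})}{(1-a)^2}.
$$
From $G=aI+(1-a)L$ and $aG=I-(1-a)U$ we get
$$
GL^{-1}+a^2GU^{-1}=(1-a)^2I+a(L^{-1}+U^{-1}).
$$
Now use (\ref{remove}) and insert the values of $a$ and $K$:
$$
\frac{r}{1+\delta}\le\frac{(1-a)^2+a(1+K)}{(1-a)^2}\,k
=\frac{1+\delta+\delta^4}{(1-\delta^2)^2}\,k
\le\frac{1+\delta^4}{(1-\delta)^2(1+\delta)}\,k .
$$
This is the required bound on $k$.
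\qed

\pf{Proof of Theorem \ref{main}}
At the cost of a factor $c$ in the equivalence constant, we may assume that
the frame is tight. Take $\delta=\e/2$. Then
$$
(1-\delta)^2=1-\e+\delta^2>(1-\e)(1+\delta^4).
$$
So by (\ref{mass}) there is a finite set of indices $J$ with
$$
\frac{(1-\delta)^2}{1+\delta^4}\sum_{j\in J}\|x_j\|^2>(1-\e)n .
$$
Proposition \ref{select} gives $\s\subset J$ with $|\s|>(1-\e)n$. By
(\ref{riesz}), $(x_j)_{j\in\s}$ is $\delta^{-2}$-equivalent to
$(\|x_j\|e_j)_{j\in\s}$, where $(e_j)$ is orthonormal.
\qed

\noindent{\bf Remark 1.}\ \
The proposition also recovers the observation in \cite{V1} that the
equivalence constant can be made to tend to $1$ as $\e\to1$. Apply it to a
large finite part of $(B^{-1/2}x_j)$. By (\ref{mass}), the squared norms of
this sequence sum to at least $n/c^2$. As $1+\delta^4<2$, we obtain more than
$(1-\delta)^2n/(2c^2)$ elements which are $\delta^{-2}$-equivalent to an
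orthogonal system. For $\e$ close to $1$, take $\delta=1-c\sqrt{2(1-\e)}$.

\medskip
\noindent{\bf Remark 2.}\ \
If the $x_j$ are the columns of a matrix of norm one, then $r$ is its stable
rank. In this notation \cite[Theorem 1.1]{Y} gives (\ref{riesz}) with
$|\s|\ge(1-\delta)^2r/(1+\delta)^2$, so Proposition \ref{select} contains
that estimate. The proof in \cite{Y} also provides a polynomial time
algorithm, which we do not claim here.

\medskip
\noindent{\bf Remark 3.}\ \
If only the lower estimate in (\ref{riesz}) is wanted, omit $U$ throughout.
Parts II and III give $\tr L^{-1}\le Kk$ and $\alpha_j\ge1-1/K$. Part IV
becomes
$$
\frac r{1+\delta}\le\frac{1-a+aK}{(1-a)^2}\,k,
\qquad\text{that is,}\qquad k\ge(1-\delta)^2r .
$$
For vectors of equal norm this is the Bourgain--Tzafriri theorem \cite{B-Tz}
with the constants of Spielman and Srivastava \cite{S-S}.

\section{Frames in infinite dimensions}\label{secinfinite}

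The next statement is \cite[Theorem 10]{V1}. The proof is a condensed form of
the inductive choice made there.

\begin{theorem}\label{infinite}
For every $\e>0$, a frame in an infinite dimensional space has a subsequence
which is $(1+\e)$-equivalent to an orthogonal basis of $l_2$.
\end{theorem}

\pf{Proof}
Fix $0<\eta<1$ with $(1+\eta)/(1-\eta)\le(1+\e)^2$, and let $j_1=1$. Given
$j_1<\dots<j_{k-1}$, put $s_j=\sum_{i<k}|\ip{u_j}{u_{j_i}}|^2$. The upper
frame bound gives $\sum_j\|x_j\|^2s_j\le B(k-1)$, while
$\sum_j\|x_j\|^2=\infty$ by (\ref{mass}). Hence $\liminf_j s_j=0$, and we can
choose $j_k>j_{k-1}$ with $s_{j_k}\le2^{-k}\eta^2$. The Gram matrix $G$ of
$(u_{j_k})_{k\ge1}$ then satisfies
$$
\|G-I\|^2\le\|G-I\|_{\rm HS}^2\le2\sum_{k\ge2}2^{-k}\eta^2=\eta^2 .
$$
So $(1-\eta)I\le G\le(1+\eta)I$, and $(x_{j_k})$ is $(1+\e)$-equivalent to
$(\|x_{j_k}\|e_k)$.
\qed

\end{document}
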